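\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\lk}{lk}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em}

\title[Irreducible flag $3$-spheres]{Uniqueness for $\gamma_2=1$ and a linear
vertex bound for irreducible flag three-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A flag triangulation of $S^3$ is irreducible if each of its edges lies in a
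square. Lai and Wan showed that the sphere $T_{12}$ is the only irreducible one
with twelve vertices. We prove that $T_{12}$ is the only irreducible flag
$3$-sphere with $\gamma_2=1$, with no assumption on the number of vertices. This
yields a description of all flag $3$-spheres with $\gamma_2=1$, the first case
beyond the Lutz--Nevo conjecture. For arbitrary $\gamma_2$ we prove that an
irreducible flag $3$-sphere has at most $8+C\gamma_2$ vertices, where $C$ is an
absolute constant. The linear order is optimal. As a consequence, the simplicial
volume of the associated Davis manifold is at most a constant multiple of its
Euler characteristic.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $K$ be a flag triangulation of $S^3$, and let $f_i(K)$ be the number of its
$i$-simplices. Davis and Okun~\cite[Theorem~11.2.1]{DO} proved that the integer
\[
\gamma_2(K)=f_1(K)-5f_0(K)+16
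\]
is nonnegative. Up to the factor $2^{f_0(K)-4}$, it is the Euler characteristic
of a closed aspherical $4$-manifold, the Davis manifold $M(K)$.

An induced $4$-cycle of $K$ is called a \emph{square}. An edge lying in no square
is \emph{contractible}: identifying its endpoints gives a smaller flag
$3$-sphere, and does not increase $\gamma_2$. We call $K$ \emph{irreducible} if it
has no contractible edge. Every flag $3$-sphere contracts to an irreducible one,
and for this reason irreducible spheres are central both in the study of face
numbers~\cite{LN,CN} and in Milizia's study of the simplicial volume of Davis
manifolds~\cite{Mil}.

The smallest irreducible flag $3$-sphere is the octahedral sphere $C_4*C_4$, with
$\gamma_2=0$. The next one is Venturello's sphere $T_{12}$, with twelve vertices
and $\gamma_2=1$~\cite{Ven}. Lai and Wan~\cite[Theorem~1.2]{LW} proved Milizia's
conjecture that no other irreducible flag $3$-sphere has twelve vertices. There
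are further examples on $13$, $14$, $15$ and $16$ vertices~\cite{Ven}, and
infinitely many altogether~\cite{AOS}.

If one fixes $\gamma_2$ instead of the number of vertices, the classification is
no longer a finite problem. Lutz and Nevo~\cite[Conjecture~6.1]{LN} conjectured
that only the octahedral sphere is irreducible with $\gamma_2=0$, and
Choi~\cite[Theorem~1.3]{Choi} has recently proved this in all dimensions at least
three. This leads to the following question.

\begin{question}\label{question}
Is $T_{12}$ the only irreducible flag $3$-sphere with $\gamma_2=1$? How large can
an irreducible flag $3$-sphere with a given value of $\gamma_2$ be?
\end{question}

Flag $3$-spheres with $\gamma_2=1$ exist on any number $n\ge10$ of vertices. Our
first result shows that $T_{12}$ is unique in this infinite class.

\begin{theorem}\label{thm:uniqueness}
Every irreducible flag $3$-sphere with $\gamma_2=1$ is isomorphic to $T_{12}$.
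\end{theorem}

The proof uses the second $\ell^2$-Betti numbers of the right-angled Coxeter
groups of full subcomplexes. By the results of Davis and Okun these numbers grow
with the subcomplex, and so they never exceed $\gamma_2(K)/16$. We compute them
for small unions of stars. After splitting $K$ along induced octahedra, this leaves
a short list of possibilities for the common neighbors of two nonadjacent
vertices. From this list we find a vertex of degree six, and then reconstruct the
sphere around it. Choi's proof for $\gamma_2=0$ also rests on vanishing theorems
for $\ell^2$-homology. We need only those of~\cite{DO}.

Define the \emph{degree} of an edge as the length of its link.
Theorem~\ref{thm:uniqueness} gives the following description.

\begin{corollary}\label{cor:classification}
A flag $3$-sphere has $\gamma_2=1$ if and only if successive contractions of
contractible edges reduce it either
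\begin{enumerate}
\item to $T_{12}$, all contracted edges having degree four, or
\item to the octahedral sphere, one contracted edge having degree five and all
others degree four.
\end{enumerate}
\end{corollary}

Our second result answers the other half of Question~\ref{question} up to a
constant factor. We write $\mu(K)$ for the number of contractible edges of $K$.

\begin{theorem}\label{thm:linear}
There is an absolute constant $C$ such that every flag $3$-sphere satisfies
\[
f_0(K)\le 8+C\bigl(\gamma_2(K)+\mu(K)\bigr).
\]
In particular, an irreducible flag $3$-sphere with $\gamma_2=k$ has at most $8+Ck$
vertices. For every $k\ge1$ there is one with $8+4k$ vertices.
\end{theorem}

The idea is that almost every edge lying in a square supports a nonzero
$\ell^2$-homology class near it. Vertices of large degree can make these classes
linearly dependent, and we deal with this by working relative to a random set of
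such vertices. The resulting constant is very large. We do not determine the best
constant, and we do not treat spheres of higher dimension.

We finally return to Davis manifolds. Put $T_{10}=C_5*C_5$. Milizia~\cite{Mil}
found that $T_{10}$ and $T_{12}$ are minimal among the flag $3$-spheres with
$\gamma_2>0$, ordered by the existence of a simplicial map of nonzero degree. Part
(i) below shows that there is no other minimal element with $\gamma_2=1$. Part
(ii) bounds the simplicial volume $\|M(K)\|$ in the direction opposite to the
criterion of~\cite[Theorem~1.4]{LW}.

\begin{corollary}\label{cor:davis}
Let $K$ be a flag $3$-sphere.
\begin{enumerate}
\item If $\gamma_2(K)=1$, there is a simplicial map of degree $\pm1$ from $K$ to
$T_{10}$ or to $T_{12}$.
\item If $K$ is irreducible, then $\|M(K)\|\le C'\chi(M(K))$, where $C'$ is an
absolute constant.
\end{enumerate}
\end{corollary}

Section~\ref{sec:preliminaries} contains notation and the results of Davis and
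Okun. In Section~\ref{sec:local} we develop the tools common to both theorems.
Theorem~\ref{thm:uniqueness} is proved in Section~\ref{sec:classification},
Theorem~\ref{thm:linear} in Section~\ref{sec:linear}, and the two corollaries in
Section~\ref{sec:consequences}.

\section{Preliminaries}\label{sec:preliminaries}

Throughout the paper $K$ is a flag $3$-sphere. We first fix combinatorial notation
and a model of $T_{12}$, and then recall what we need about $\ell^2$-homology.

\subsection{Flag spheres and contractions}
We identify a set of vertices with the full subcomplex which it spans. In
particular, $J\cup J'$ is the full subcomplex on the union of the two vertex sets,
and $J\cup v$ means $J\cup\{v\}$. The empty set counts as a clique. We write $N(x)$
for the set of neighbors of $x$, and put $N[x]=N(x)\cup x$. Thus $N(x)$ is the link
of $x$, a flag $2$-sphere, and $N[x]$ is its closed star. The link of an edge is an
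induced cycle of length at least four, and every triangle lies in two tetrahedra.
Euler's formula gives $f_3=f_1-f_0$.

For distinct nonadjacent vertices we put $N(x,y)=N(x)\cap N(y)$. If
$N(x,y)=N(x)$, then $K$ is the suspension $\{x,y\}*N(x)$, and we call $x$ a
\emph{suspension point}. An \emph{octahedron} in $K$ is a full subcomplex
isomorphic to $S^0*S^0*S^0$. The link of a vertex of degree six is an octahedron.

If $e$ is a contractible edge of degree $k$, the contraction $K/e$ is a flag
$3$-sphere; see~\cite{LN} or~\cite[Section~2]{Mil}. It has one vertex and $k+1$
edges fewer than $K$, so that
\begin{equation}\label{eq:contraction}
\gamma_2(K/e)=\gamma_2(K)-(k-4).
\end{equation}

\subsection{The sphere \texorpdfstring{$T_{12}$}{T12}}
\begin{definition}[{\cite{Ven,Mil}}]\label{def:T12}
The flag $3$-sphere $T_{12}$ has the vertices $c_i$, $i\in\ZZ/9$, and $t_j$,
$j\in\ZZ/3$. Its nonedges are the pairs $c_ic_{i+1}$, the pairs $t_jt_{j+1}$, and
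the pairs $c_it_j$ with $i\equiv j\pmod 3$.
\end{definition}
In the labeling of~\cite[Table~1]{LW}, the vertices $c_0,\ldots,c_8$ are
$0,5,1,3,8,4,6,2,7$, and $t_0,t_1,t_2$ are $10,9,11$. The vertices $t_j$ have
degree six.

\subsection{The \texorpdfstring{$\ell^2$}{l2}-Betti numbers of full subcomplexes}
For a simplicial complex $J$ put
\[
\kappa(J)=\sum_{\sigma\in J}(-1/2)^{|\sigma|},
\]
where the empty simplex is included. A clique with $m$ vertices has
$\kappa=2^{-m}$, a suspension has $\kappa=0$, and $16\kappa(K)=\gamma_2(K)$. For
$J\subseteq V(K)$ and $v\notin J$ we have
\begin{equation}\label{eq:kappa}
\kappa(J\cup v)=\kappa(J)-\tfrac12\kappa(N(v)\cap J).
\end{equation}

Let $W$ be the right-angled Coxeter group of $K$. The cubes of its Davis complex
$\Sigma$ have simplices of $K$ as their types. For a full subcomplex $J$, let
$\Sigma(J)$ be the union of all cubes whose type belongs to $J$. It contains every
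vertex of $\Sigma$. We denote by $\beta_i(J)$ the von Neumann dimension over $W$ of
the $i$th reduced $\ell^2$-homology of $\Sigma(J)$, and define $\beta_i(J',J)$
similarly for pairs. Each simplex with $i$ vertices contributes a summand of
dimension $2^{-i}$ to the chains of degree $i$.

\begin{proposition}[{\cite[Section~7]{DO}}]\label{prop:basic}
The numbers $\beta_i(J)$ depend only on the flag complex $J$. The sequences of
pairs, of triples and of Mayer--Vietoris are weakly exact, and hence give the
usual inequalities between dimensions. Moreover:
\begin{enumerate}
\item $\sum_i(-1)^i\beta_i(J)=\kappa(J)$ and
$\sum_i(-1)^i\beta_i(J',J)=\kappa(J')-\kappa(J)$.
\item $\beta_0(J)=0$ if and only if $J$ is not a clique. A clique has $\beta_i=0$
for $i\ge1$.
\item Taking a cone halves every $\beta_i$, and all $\beta_i$ of a suspension
vanish.
\item If $v\notin J$, then
$\beta_i(J\cup v,J)=\frac12\beta_{i-1}(N(v)\cap J)$.
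\end{enumerate}
\end{proposition}

\begin{theorem}[{\cite[Theorems~10.4.1 and~11.1.1]{DO}}]\label{thm:DO}
A flag $2$-sphere has $\beta_i=0$ for all $i$. A flag $3$-sphere has $\beta_i=0$
for all $i\ne2$.
\end{theorem}

We put $g(J)=16\beta_2(J)$, so that $g(K)=\gamma_2(K)$. The next lemma follows by
adding vertices one at a time, as in~\cite{DO}.

\begin{lemma}\label{lem:monotone}
\leavevmode
\begin{enumerate}
\item A full subcomplex $\Lambda$ of a flag $2$-sphere has $\beta_i(\Lambda)=0$ for
$i\ge2$. If $\Lambda$ is not a clique, then $\kappa(\Lambda)\le0$.
\item If $J\subseteq J'\subseteq V(K)$, then $\beta_i(J',J)=\beta_i(J)=0$ for
$i\ge3$, and
\[
0\le g(J)\le g(J')\le\gamma_2(K).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Subcomplexes of $S^0$ have $\beta_i=0$ for $i\ge1$. By
Proposition~\ref{prop:basic}(iv), full subcomplexes of a flag cycle therefore have
$\beta_i=0$ for $i\ge2$. For the same reason, if $L$ is a flag $2$-sphere, then
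$\beta_i(L,\Lambda)=0$ for $i\ge3$. Hence
$\beta_i(\Lambda)\le\beta_i(L)+\beta_{i+1}(L,\Lambda)=0$ for $i\ge2$, and
$\kappa(\Lambda)=-\beta_1(\Lambda)$ unless $\Lambda$ is a clique. This proves (i).

Applying (i) to vertex links, we get $\beta_i(J',J)=0$ for $i\ge3$. Thus
$\beta_i(J)\le\beta_i(J')\le\beta_i(K)$ for $i\ge2$, and (ii) follows from
Theorem~\ref{thm:DO}.
\end{proof}

\section{Local inequalities and octahedra}\label{sec:local}

In this section we show that a square forces $g$ to be positive near it, unless
there is an octahedron nearby or $K$ is a suspension. We then split $K$ along
octahedra.

\subsection{Rigid subcomplexes}
\begin{definition}
A full subcomplex $J$ is \emph{rigid} if $\beta_0(J)=\beta_1(J)=0$.
\end{definition}
If $J$ is rigid, then $g(J)=16\kappa(J)$ is an integer, and it can be found by
counting faces. Subcomplexes with $\beta_1=0$ are enlarged in the manner of (ii)
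below in the work of Avramidi, Okun and Schreve on surfaces~\cite{AOS}.

\begin{lemma}\label{lem:rigid}
\leavevmode
\begin{enumerate}
\item Every star $N[x]$ is rigid, with $g(N[x])=0$. If $J,J'$ are rigid and
$J\cap J'$ is not a clique, then $J\cup J'$ is rigid.
\item Let $J$ be rigid, let $y\notin J$, and suppose that $\Lambda=N(y)\cap J$ is
not a clique. Then $J\cup y$ is rigid and $g(J\cup y)=g(J)-8\kappa(\Lambda)$.
\item Let $x-p-y-q-x$ be a square, and let $J_0\supseteq N[x]$ be rigid with
$y\notin J_0$. Then $J=J_0\cup N[p]$ is rigid. If $N(q)\cap N(y)\cap J$ is a
clique, then $g(J)>g(J_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A star is a cone over a flag $2$-sphere, so all its $\beta_i$ vanish. Since
$\beta_0(J\cap J')=0$, the Mayer--Vietoris sequence shows that
$\Sigma(J)\cup\Sigma(J')$ has no reduced $\ell^2$-homology in degrees $0$ and $1$.
The complex $\Sigma(J\cup J')$ is obtained from it by attaching cubes of dimension
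at least two.

(ii) We have $\beta_1(J\cup y,J)=\frac12\beta_0(\Lambda)=0$, so $J\cup y$ is rigid.
Now use~\eqref{eq:kappa}.

(iii) The intersection $J_0\cap N[p]$ contains the cycle $\lk(xp)$, so $J$ is rigid
by (i). Subdivide the edge $qy$. This gives a flag $3$-sphere $K'$, in which the
vertices of $J$ span the complex $X$ obtained from $J$ by deleting all simplices
containing $qy$. Since $y\notin J_0$ and $q\notin N[p]$, the complexes $J_0$ and
$N[p]$ are unchanged and full in $K'$. By (i) and Lemma~\ref{lem:monotone}, applied
to $K'$, the complex $X$ is rigid and $16\kappa(X)\ge g(J_0)$. Therefore
\[
g(J)=16\kappa(X)+4\kappa\bigl(N(q)\cap N(y)\cap J\bigr)>g(J_0).\qedhere
\]
\end{proof}

\subsection{Common neighbors}
Let $\Lambda$ be a full subcomplex of a flag $2$-sphere $L$. A \emph{hole} of
$\Lambda$ is a component of $|L|\setminus|\Lambda|$. A \emph{square hole} is a hole
which is an open disk bounded by a square. For $\Lambda=N(x,y)$ we always take
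$L=N(x)$. We call $\Lambda$ \emph{thin} if it is the join of two nonadjacent
vertices with a possibly empty clique.

\begin{lemma}\label{lem:holes}
Suppose that $\Lambda\ne L$ is not a clique and has no square hole.
\begin{enumerate}
\item If $\kappa(\Lambda)=0$, then $\Lambda$ is thin.
\item If $\kappa(\Lambda)=-1/8$, then $\Lambda$ is a triangle with a pendant edge,
or a disk with five boundary vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Lambda$ has components $\Lambda_1,\ldots,\Lambda_m$, then
$\kappa(\Lambda)=\sum_j\kappa(\Lambda_j)-(m-1)$. Here $\kappa(\Lambda_j)=1/2$ for a
point, and $\kappa(\Lambda_j)\le1/4$ otherwise. So a disconnected $\Lambda$ either
consists of two points, and is thin, or has $\kappa\le-1/4$.

Let $\Lambda$ be connected. Its holes are open disks, with boundary walks of
lengths $\ell_1,\ldots,\ell_r$, say. From $f_0-f_1+f_2=2-r$ and
$2f_1-3f_2=\sum_j\ell_j$ we obtain
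\[
8\kappa(\Lambda)=\sum_{j=1}^r(4-\ell_j).
\]
Every $3$-cycle of $\Lambda$ bounds a triangle of $\Lambda$. Hence a hole with
$\ell_j\le3$ would make $\Lambda$ a clique. If $\ell_j=4$, the boundary walk is not
a square, so it repeats a vertex or has a chord. Then $\Lambda$ is a path with two
edges or a union of two adjacent triangles; it is thin, and $\kappa(\Lambda)=0$.
This proves (i).

In case (ii) it follows that there is a single hole, of length five. If its
boundary walk is a cycle, then $\Lambda$ is a disk. Otherwise the walk splits into
closed walks of lengths two and three, and $\Lambda$ is a triangle with a pendant
edge.
\end{proof}

\begin{lemma}\label{lem:square}
Let $x-p-y-q-x$ be a square, where neither $x$ nor $p$ is a suspension point. If
$g(N[x]\cup N[p])=0$, then $N(x,y)$ or $N(p,q)$ has a square hole.
\end{lemma}
\begin{proof}
The set $J=N[x]\cup N[p]$ contains $N[x]\cup y$ and $N[p]\cup q$. By
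Lemmas~\ref{lem:monotone} and~\ref{lem:rigid}(ii), both $N(x,y)$ and $N(p,q)$ have
$\kappa=0$. If neither has a square hole, both are thin. Thus
$N(x,y)=\{p,q\}*\sigma$ and $N(p,q)=\{x,y\}*\sigma$, where the clique $\sigma$
consists of the common neighbors of the four vertices. Then
$N(q)\cap N(y)\cap J=\sigma$, and Lemma~\ref{lem:rigid}(iii) gives $g(J)>0$.
\end{proof}

\begin{lemma}\label{lem:wheel}
Suppose that $N(x,y)$ has a square hole with boundary $Q$, and that the octahedron
$\{x,y\}*Q$ is the link of a vertex $t$. Then $N(x,y)=t*Q$, and the edge $tx$ is
contractible.
\end{lemma}
\begin{proof}
The disk $t*Q$ lies in $N(x,y)$ and has boundary $Q$, so it is the complement of
the hole. In a square $t-x-u-w-t$ we would have $w\in N(t)\setminus N[x]=\{y\}$,
and then $u\in N(x,y)\setminus N[t]=\varnothing$.
\end{proof}

\subsection{Splitting along octahedra}
Cutting along an induced $2$-sphere and coning off the two sides is a standard
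operation; see~\cite{CN}. It may create contractible edges at the new vertices, so
we keep track of these vertices.

\begin{definition}
A \emph{marked sphere} is a pair $(K,R)$, where $R$ is a set of vertices of degree
six. Let $\mu(K,R)$ be the number of contractible edges disjoint from $R$, and put
\[
\Phi(K,R)=3\gamma_2(K)+3\mu(K,R)+|R|-2.
\]
The pair is \emph{reduced} if every octahedron disjoint from $R$ is a vertex link.
\end{definition}

\begin{lemma}\label{lem:split}
If $(K,R)$ is not reduced, there are marked spheres $(K_1,R_1)$ and $(K_2,R_2)$
with $8<f_0(K_i)<f_0(K)$ such that
\[
f_0(K)-8=\sum_{i=1}^2\bigl(f_0(K_i)-8\bigr),\qquad
\Phi(K,R)\ge\sum_{i=1}^2\Phi(K_i,R_i).
\]
\end{lemma}
\begin{proof}
Let $O$ be an octahedron which is disjoint from $R$ and is not a vertex link. It
divides $K$ into two balls $B_1,B_2$. As $O$ is full, both balls are full and have
an interior vertex. As $O$ is not a link, each has at least two. Let $K_i$ be the
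flag $3$-sphere obtained from $B_i$ by adding the cone over $O$ with a new vertex
$w_i$, and put $R_i=(R\cap B_i)\cup w_i$. Together $K_1$ and $K_2$ have $f_0(K)+8$
vertices and $f_1(K)+24$ edges. So $f_0-8$, $\gamma_2$ and $|R|-2$ are additive.

It remains to compare the numbers $\mu$. Every edge of $O$ lies in a square of $O$.
Consider an edge $zz'$ with $z$ interior to $B_i$, lying in a square $z-z'-u-u'-z$
of $K$. Either this square is contained in $B_i$, or $z',u'\in O$ and we may replace
$u$ by $w_i$. In both cases $zz'$ lies in a square of $K_i$. Hence
$\mu(K_1,R_1)+\mu(K_2,R_2)\le\mu(K,R)$.
\end{proof}

\begin{lemma}\label{lem:four}
Let $(K,R)$ be reduced, and suppose that $K$ is not of the form $C_4*C_n$. Then no
octahedron meets $R$, and no two vertices of degree six are adjacent.
\end{lemma}
\begin{proof}
Let $Q$ be a square, and let $Z$ be the set of vertices adjacent to all of $Q$. We
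claim that $|Z|\le3$. Suppose that $|Z|\ge4$. The set $Z$ lies in the link of an
edge of $Q$. It is not the whole link, since otherwise $K=Q*Z$. So $Z$ is a
disjoint union of paths. If $Q$ contained a vertex $w\in R$, then $Z$ would be the
square $N(w)\setminus Q$. Hence $Q\cap R=\varnothing$.

As $|Z|\ge4$, there are two nonadjacent vertices $u,u'\in Z$, each with at most one
neighbor in $Z$, which have no common neighbor in $Z$. A vertex of $Z\cap R$ has
link $Q*S^0$, and thus has two neighbors in $Z$. So the octahedron $Q*\{u,u'\}$ is
disjoint from $R$, and it is the link of a vertex. This vertex is a common neighbor
of $u,u'$ in $Z$, a contradiction. The claim follows.

If $w\in R$ lies on an octahedron $\{w,y\}*Q$, then $N(w)=Q*\{b,b'\}$, and $Z$
contains the four vertices $b,w,b',y$. If $t,t'$ are adjacent vertices of degree
six, then $Q=\lk(tt')$ is a square, with $N(t)=Q*\{a,t'\}$ and $N(t')=Q*\{t,a'\}$.
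In this case $Z$ contains the four vertices $a,t,t',a'$.
\end{proof}

For $R=\varnothing$, the next proposition is the three-dimensional case of Choi's
theorem~\cite[Theorem~1.3]{Choi}. We need it with up to two marked vertices.

\begin{proposition}\label{prop:marks}
If $K$ is not the octahedral sphere, then $\Phi(K,R)\ge1$.
\end{proposition}
\begin{proof}
Take a counterexample with the fewest vertices. It has $\gamma_2(K)=\mu(K,R)=0$ and
$|R|\le2$, and it is reduced by Lemma~\ref{lem:split}. For $n\ge5$ the edges of
$C_n$ are contractible in $C_4*C_n$, and two vertices cannot cover them. So $K$ is
not of this form. By Lemma~\ref{lem:four}, every octahedron is disjoint from $R$,
and is therefore a vertex link.

If $K$ is a suspension $S^0*L$, put $S=L$. Otherwise put $S=K$. Since $K$ is not of
the form $C_4*C_n$, the sphere $S$ contains $R$ and contains no suspension point
of $K$.

We claim that every edge $xp$ of $S$ lies in the star of a vertex of $R$. We may
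assume that $x,p\notin R$, so that there is a square $x-p-y-q-x$. By
Lemma~\ref{lem:square} and symmetry, we may assume that $N(x,y)$ has a square hole.
Lemma~\ref{lem:wheel} gives a vertex $t$ with $x,p\in N[t]$ such that $tx$ is
contractible. Thus $t\in R$, as claimed.

Choose $w\in R$ and a facet $\sigma$ of $\lk_S(w)$, and let $\sigma\cup u$ be the
other facet of $S$ containing $\sigma$. Then $u\notin N[w]$. By the claim,
$R=\{w,w'\}$ and $\sigma\cup u\subseteq N[w']$. A facet is a maximal clique, so
$w'\in\sigma\cup u$. The octahedron $N(w)$ does not contain $w'$, and hence $u=w'$.
This holds for every $\sigma$. Thus $S=\{w,w'\}*\lk_S(w)$, and $K$ is the octahedral
sphere, a contradiction.
\end{proof}

\section{The classification for \texorpdfstring{$\gamma_2=1$}{gamma2=1}}
\label{sec:classification}

In this section $K$ is irreducible and $\gamma_2(K)=1$. Thus $K$ is not a
suspension, and $g(J)\le1$ for every $J$. Since $\Phi(K,\varnothing)=1$,
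Lemma~\ref{lem:split} and Proposition~\ref{prop:marks} show that \emph{every
octahedron of $K$ is a vertex link}. By Lemma~\ref{lem:wheel}, no $N(x,y)$ has a
square hole.

\subsection{Thin and thick pairs}
Let $x,y$ be nonadjacent, and suppose that $N(x,y)$ is not a clique. By
Lemma~\ref{lem:rigid}(ii), the integer $g(N[x]\cup y)=-8\kappa(N(x,y))$ is $0$ or
$1$. In the first case $N(x,y)$ is thin, by Lemma~\ref{lem:holes}. In the second
case we call the pair $xy$ \emph{thick}.

\begin{lemma}\label{lem:types}
If $xy$ is thick, then $N(x,y)$ is one of the following complexes:
\begin{itemize}
\item[$E_1$:] the cone over the disjoint union of an edge and a point;
\item[$E_2$:] the cone over a path with four vertices;
\item[$E_3$:] the cone over a square $r_1-r_2-r_3-r_4-r_1$, together with a triangle
$r_1r_2s$, where $s$ is a sixth vertex, called the \emph{ear}.
\end{itemize}
In the last case the apex of the cone has degree six in $K$.
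\end{lemma}
\begin{proof}
Put $\Lambda=N(x,y)$. By Lemma~\ref{lem:holes}, either $\Lambda=E_1$ or $\Lambda$ is
a disk with five boundary vertices. If the disk has no interior vertex, it is
$E_2$. An interior vertex $z$ satisfies $N(z)=\{x,y\}*\lk_\Lambda(z)$.

Suppose that two interior vertices $z,z'$ are adjacent. A square $Q$ containing
$zz'$ avoids $x$ and $y$, so it lies in $\Lambda$. The octahedron $\{x,y\}*Q$ is the
link of a vertex $t$, which has degree six, is interior to $\Lambda$, and is
adjacent to $z$. Repeating the argument with the edge $tz$, we find a vertex of
degree six adjacent to $t$. This contradicts Lemma~\ref{lem:four}.

So an interior vertex $z$ is adjacent to at least four boundary vertices, and to no
interior vertex. If it were adjacent to all five, then $\Lambda\subseteq N[z]$, and
$zx$ would be contractible as in the proof of Lemma~\ref{lem:wheel}. Hence
$\lk_\Lambda(z)$ is a square on four boundary vertices. The rest of the disk is
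bounded by a $3$-cycle and is a triangle. Thus $\Lambda=E_3$.
\end{proof}

In particular, no $N(x,y)$ contains an induced $5$-cycle. If $N(x,y)$ contains a
square, then $xy$ is thick and $N(x,y)=E_3$.

\begin{lemma}\label{lem:two}
Let $xy$ be thick, and let $y'\notin N[x]\cup y$. Put $I=N(x,y)\cap N(x,y')$.
\begin{enumerate}
\item If $xy'$ is thick, then $yy'$ is an edge and $\kappa(I)=-1/4$.
\item If $N(x,y')$ is thin and $yy'$ is an edge, then $I$ contains the two
nonadjacent vertices of $N(x,y')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $J=N[x]\cup y$ is rigid with $g(J)=1$. In both cases
Lemma~\ref{lem:rigid}(ii) therefore gives $\kappa(N(y')\cap J)=0$. If $yy'$ is not
an edge, this says that $\kappa(N(x,y'))=0$. If $yy'$ is an edge, it says that
$\kappa(I)=2\kappa(N(x,y'))$, by~\eqref{eq:kappa}. Both assertions follow, since a
clique has $\kappa>0$.
\end{proof}

\begin{proposition}\label{prop:partner}
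If $xy$ is thick, then $xy'$ is thick for some $y'\ne y$.
\end{proposition}
\begin{proof}
Suppose not. Choose $p\in N(x)\setminus N(y)$ and a square containing $xp$. Let $q$
be the vertex opposite to $p$ in this square, and put $P=N(p,q)$. Then $x\in P$, and
$P\setminus N[x]$ is nonempty.

Let $y'\in P\setminus N[x]$. Since $y'$ is adjacent to $p$, we have $y'\ne y$. So
$N(x,y')$ is thin; it equals $\{p,q\}*\sigma$ for a clique $\sigma\subseteq P$. As
$p\notin N(y)$, Lemma~\ref{lem:two}(ii) shows that $yy'$ is not an edge. With
$J_0=N[x]\cup y$ it follows that
\[
N(q)\cap N(y')\cap\bigl(J_0\cup N[p]\bigr)=N(y')\cap P.
\]
Since $g(J_0)=1$, Lemma~\ref{lem:rigid}(iii) shows that $N(y')\cap P$ is not a
clique. This holds for all $y'\in P\setminus N[x]$.

If $P$ is thin or is $E_1$, every vertex of $P$ which has a nonneighbor in $P$ has a
clique as its link in $P$. If $P=E_2$, the two ends of the path have cliques as
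their links, and one of them lies outside $N[x]$. Therefore $P=E_3$. The link of
the ear is a clique, so $x\in\{s,r_1,r_2\}$.

The pairs $r_1r_3$ and $r_2r_4$ are thick, because they are opposite pairs of the
octahedron $\{p,q\}*\{r_1,r_3\}*\{r_2,r_4\}$. Hence $x\ne r_1,r_2$, and $x=s$. The
set $J=J_0\cup N[r_1]$ is rigid, has $g(J)=1$, and does not contain $r_3$. Taking
$y'=r_3$ above, we see that $r_3$ is not adjacent to $y$, and that
$N(x,r_3)=\{p,q,r_2\}\subseteq N(r_1,r_3)$. Thus $N(r_3)\cap J=N(r_1,r_3)$. Now
Lemma~\ref{lem:rigid}(ii) gives $g(J\cup r_3)=2$, a contradiction.
\end{proof}

\subsection{A vertex of degree six}
\begin{proposition}\label{prop:six}
The sphere $K$ has a vertex of degree six.
\end{proposition}
\begin{proof}
We first show that there is a thick pair. Suppose not. Let $xp$ be an edge of degree
$k$, and put $J=N[x]\cup N[p]$. The simplices lying in one of the two stars
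contribute $-16\kappa(N[x]\cap N[p])=k-4$ to $g(J)=16\kappa(J)$. Every other simplex
of $J$ contains the edge $qy$ of a square $x-p-y-q-x$. As in the proof of
Lemma~\ref{lem:square}, the link of $qy$ in $J$ is a clique
$\sigma\subseteq\lk(xp)$. So no simplex contains two such edges, and each of these
edges contributes $4\kappa(\sigma)>0$. There is at least one, and hence
$1\ge g(J)>k-4$. Thus all edges have degree four. Then $4f_1=6f_3=6(f_1-f_0)$, and
$\gamma_2(K)=16-2f_0$ is even, a contradiction.

By Proposition~\ref{prop:partner} there are now thick pairs $xy$ and $xy'$ with
$y\ne y'$. Suppose that $K$ has no vertex of degree six. By Lemma~\ref{lem:types},
$N(x,y)=c*B$ and $N(x,y')=c'*B'$, where each of $B,B'$ is a path with four vertices
or the union of an edge and a point. By Lemma~\ref{lem:two}, $yy'$ is an edge, and
$I=N(x,y)\cap N(x,y')$ has $\kappa(I)=-1/4$.

All full subcomplexes of $B$ and $B'$ have $\kappa\ge-1/4$, so cones over them have
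$\kappa\ge-1/8$. Hence $c,c'\notin I$ and $I\subseteq B\cap B'$. In particular $cy'$
and $c'y$ are not edges, and $c\ne c'$. Since $\kappa(I)=-1/4$, the complex $I$
contains an edge and also two nonadjacent vertices $p,q$. If $cc'$ were an edge,
then $x,c,c'$ and an edge of $I$ would form a clique with five vertices.
Consequently $x-c-y-y'-c'-x$ is an induced $5$-cycle in $N(p,q)$. This is
impossible.
\end{proof}

\subsection{Determination of the sphere}
\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Let $t$ have degree six. The common neighbors of each opposite pair of the
octahedron $N(t)$ form a complex $E_3$ with apex $t$. Its ear lies outside $N[t]$,
and is adjacent to both vertices of this pair and to exactly one vertex of each
other pair. In particular, the three ears are distinct.

The ears of two pairs have different neighbors in the third pair. Otherwise they
would both be adjacent to one triangle of $N(t)$, and this triangle would lie in
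three tetrahedra. We may therefore label the opposite pairs as
\[
\{c_1,c_2\},\qquad\{c_4,c_5\},\qquad\{c_7,c_8\},
\]
with ears $c_6,c_0,c_3$ respectively, in such a way that the two nonneighbors of an
ear $c_i$ in $N(t)$ are $c_{i-1}$ and $c_{i+1}$. Here indices are taken modulo $9$.
All adjacencies between the $c_i$ are now as in Definition~\ref{def:T12}, except
possibly those between the ears.

By Proposition~\ref{prop:partner}, the pair $c_1y$ is thick for some $y\ne c_2$.
Then $y\notin N[t]$. By Lemma~\ref{lem:two}, the vertex $y$ is adjacent to $c_2$,
and
\[
I=N(c_1,c_2)\cap N(y)\subseteq\{c_4,c_5,c_6,c_7,c_8\}
\]
has $\kappa(I)=-1/4$. If the nonedges of $I$ were pairwise disjoint, $I$ would be a
clique or a suspension. So $I$ contains three consecutive vertices of this list,
and in particular $c_6\in I$. There are three cases.
\begin{itemize}
\item If $c_4,c_5,c_6\in I$, then $y$ is the ear $c_0$ of $\{c_4,c_5\}$.
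\item If $c_5,c_6,c_7\in I$, then $y$ lies in the link $\{t,c_0\}$ of the triangle
$c_2c_5c_7$. Again $y=c_0$.
\item If $c_6,c_7,c_8\in I$, then $y$ is the ear $c_3$ of $\{c_7,c_8\}$. This is
impossible, since $c_1c_3$ is an edge.
\end{itemize}
Hence $c_0c_6$ is an edge. Adding $3$ and $6$ to all indices, we see that $c_3c_0$
and $c_6c_3$ are edges too.

For each $j\in\ZZ/3$, the six vertices $c_i$ with $i\not\equiv j\pmod3$ now span an
octahedron. It is the link of a vertex $t_j$. This vertex is none of the $c_i$,
because $c_i$ is not adjacent to $c_{i+1}$. The twelve vertices $c_i,t_j$ span a
copy of $T_{12}$. A triangulated $3$-sphere has no proper subcomplex which is a
$3$-sphere, so $K\cong T_{12}$.
\end{proof}

\section{The linear bound}\label{sec:linear}

In this section $K$ is again an arbitrary flag $3$-sphere. We prove
Theorem~\ref{thm:linear} first for reduced marked spheres, and then apply
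Lemma~\ref{lem:split}.

\subsection{Sparsity and relative classes}
\begin{lemma}\label{lem:sparse}
Let $A\subseteq V(K)$. At most $4|A|+\gamma_2(K)$ vertices have all their neighbors
in $A$.
\end{lemma}
\begin{proof}
Vertex links in $A$ are planar, so each has at most three times as many edges as
vertices. Summing over the vertices gives $f_2(A)\le2f_1(A)$. Let $J$ be a uniformly
random subset of $A$. By Lemma~\ref{lem:monotone},
$\kappa(J)\le\beta_0(J)+\beta_2(J)\le1+\gamma_2(K)/16$. Taking expectations, we get
\[
\frac{\gamma_2(K)}{16}\ge-\frac{|A|}4+\frac{f_1(A)}{16}-\frac{f_2(A)}{64}
\ge-\frac{|A|}4+\frac{f_2(A)}{64}.
\]
Thus $f_2(A)\le16|A|+4\gamma_2(K)$. Every vertex link of $K$ has at least eight
triangles, and every triangle lies in two such links. The lemma follows.
\end{proof}

The next lemma produces a relative class near an edge, whichever other vertices are
factored out.

\begin{lemma}\label{lem:relative}
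Let $xp$ be an edge with $g(N[x]\cup N[p])\ge1$, and let
$H\subseteq V(K)\setminus\{x,p\}$. Then some $J\subseteq N[x]\cup N[p]$ satisfies
$\beta_2(J,J\cap H)\ge1/16$.
\end{lemma}
\begin{proof}
Suppose not. Put $U_x=N(x)\cap H$, $U_p=N(p)\cap H$, and $U=U_x\cup U_p$. We shall
show that $\beta_2(U)=0$. This is a contradiction, because $J=N[x]\cup N[p]$ then
has $\beta_2(J,U)\ge\beta_2(J)\ge1/16$.

Relative homology is concentrated in degrees $1$ and $2$. Hence, for every
$J\subseteq N[x]\cup N[p]$, the number $\kappa(J)-\kappa(J\cap H)$ is at most
$\beta_2(J,J\cap H)<1/16$. Being an integer multiple of $1/16$, it is at most zero.

Taking $J=X\cup x$ with $X\subseteq U_x$, we obtain $\kappa(X)\ge0$
from~\eqref{eq:kappa}. Three vertices spanning at most one edge have $\kappa<0$. So
each vertex of $U_x$ has at most one nonneighbor in $U_x$. Every subset of $U_x$ is
therefore a clique or a suspension, and has $\beta_i=0$ for $i\ge1$. The same holds
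for $U_p$.

Put $I=U_x\cap U_p$, $A_x=U_x\setminus I$, and $A_p=U_p\setminus I$. If $|A_x|\le1$
or $|A_p|\le1$, then $\beta_2(U)=0$ by Proposition~\ref{prop:basic}(iv). So assume
that both sets have at least two elements. Taking $J=X\cup\{x,p\}$ with
$X\subseteq U$, we obtain
\begin{equation}\label{eq:pair}
\kappa(X\cap U_x)+\kappa(X\cap U_p)\ge\tfrac12\kappa(X\cap I).
\end{equation}
For $X=A_x\cup A_p$, the right-hand side is $1/2$ and each term on the left is at
most $1/4$. Hence $A_x$ and $A_p$ are edges. For $X=A_x\cup A_p\cup v$ with $v\in I$,
the right-hand side of~\eqref{eq:pair} is $1/4$ and each term on the left is at most
$1/8$. Hence $A_x\cup v$ and $A_p\cup v$ are triangles. It follows that
$U=I*(A_x\cup A_p)$.

A nonempty flag complex with at most four vertices is a cone or has a vertex with at
most two neighbors. By Proposition~\ref{prop:basic} and induction, it has
$\beta_2=0$. This applies to $A_x\cup A_p$. Since $I$ is a clique or a suspension,
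Proposition~\ref{prop:basic}(iii) gives $\beta_2(U)=0$.
\end{proof}

\subsection{Reduced spheres}
\begin{proposition}\label{prop:reduced}
There is an absolute constant $\delta>0$ such that every reduced marked sphere
satisfies
\[
\gamma_2(K)+\mu(K,R)+|R|+1>\delta f_0(K).
\]
\end{proposition}
\begin{proof}
Define
\[
c(D)=\frac{2^{-3D^2}}{3D^6},\qquad D_0=360,\qquad D_{i+1}=\frac{192}{c(D_i)},
\qquad\delta=\frac{c(D_{359})}4.
\]
Put $n=f_0(K)$, and suppose that the inequality fails. Then $n\ge1/\delta$ and
$f_1(K)\le6n$, so the vertex degrees sum to at most $12n$. Hence there is an index
$0\le i\le359$ such that the degrees lying in the interval $(D_i,D_{i+1}]$ sum to at
most $n/30$. Put $D=D_i$ and $c=c(D)$, so that $\delta\le c/4$. Let $H$ be the set
of vertices of degree greater than $D_{i+1}$. Then
\begin{equation}\label{eq:H}
|H|\le12n/D_{i+1}=cn/16.
\end{equation}

\emph{Step 1: many edges carry a class.}
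Call a vertex \emph{bad} if one of the following holds:
\begin{itemize}
\item its degree exceeds $D$;
\item it has a neighbor whose degree lies in $(D_i,D_{i+1}]$;
\item it lies in the star of a vertex of $R$, or on a contractible edge.
\end{itemize}
Each of the first two conditions holds for at most $n/30$ vertices. The third holds
for at most $7|R|+2\mu(K,R)\le7\delta n\le n/30$ vertices. So at most $n/10$
vertices are bad. We call the others \emph{good}. By Lemma~\ref{lem:sparse}, at most
$4n/10+\delta n\le n/2$ vertices have only bad neighbors. Thus at least $n/3$ good
vertices have a good neighbor.

Let $xp$ be an edge with good endpoints. We claim that $g(N[x]\cup N[p])\ge1$. The
edge lies in a square $x-p-y-q-x$. Neither $x$ nor $p$ is a suspension point, since
$D<n-2$. If the claim fails, then by Lemma~\ref{lem:square} we may assume that
$N(x,y)$ has a square hole, with boundary $Q$. The octahedron $\{x,y\}*Q$ lies in
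$N[x]\cup N[p]$. It is therefore disjoint from $R$, and is a vertex link. By
Lemma~\ref{lem:wheel}, $x$ lies on a contractible edge, a contradiction.

\emph{Step 2: separating the classes.}
For each good vertex $x$ with a good neighbor, choose such a neighbor $p$. By
Lemma~\ref{lem:relative} there is a set $J_x\subseteq N[x]\cup N[p]$ with
\[
\beta_2(J_x,J_x\cap H)\ge1/16.
\]
Note that $|J_x|\le2D$, and put $Y_x=J_x\setminus H$. Let $G$ be the graph induced
on the vertices of degree at most $D$. Since $x$ and $p$ are good, $Y_x$ lies in the
ball of radius two about $x$ in $G$. A ball of radius five in $G$ has at most $D^6$
vertices. We can thus select at least $n/(3D^6)$ of our vertices $x$ at pairwise
distance at least six in $G$. The corresponding sets $Y_x$ are disjoint, and no edge
joins two of them.

For a selected $x$, let $H_x$ be the set of vertices of $H$ which lie in $J_x$ or
have a neighbor in $Y_x$. Then $|H_x|\le2D+2D^2\le3D^2$. A uniformly random subset
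$H'\subseteq H$ satisfies
\begin{equation}\label{eq:event}
H'\cap H_x=J_x\cap H
\end{equation}
with probability at least $2^{-3D^2}$. Hence we can fix $H'$ so that~\eqref{eq:event}
holds for a set $Z$ of at least $cn$ selected vertices.

\emph{Step 3: counting.}
Put $X=H'\cup\bigcup_{x\in Z}Y_x$. A simplex of $X$ not contained in $H'$ meets
exactly one set $Y_x$, and by~\eqref{eq:event} it lies in $J_x$. The relative chain
complex of $(X,H')$ is therefore the direct sum of those of the pairs
$(J_x,J_x\cap H)$, $x\in Z$. Also $\beta_1(H')$ is at most $|H'|/2$, the dimension of
the chains of degree one. Using~\eqref{eq:H}, we conclude that
\[
cn\le16\beta_2(X,H')\le g(X)+16\beta_1(H')\le\gamma_2(K)+8|H|
\le\frac{cn}4+\frac{cn}2.
\]
This is a contradiction.
\end{proof}

\subsection{Arbitrary spheres and examples}
\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We show by induction on $f_0(K)$ that
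\begin{equation}\label{eq:induction}
f_0(K)-8\le\frac4\delta\,\Phi(K,R)
\end{equation}
whenever $K$ is not the octahedral sphere. If $(K,R)$ is reduced, then
Propositions~\ref{prop:reduced} and~\ref{prop:marks} give
$\delta f_0(K)\le\Phi(K,R)+3\le4\Phi(K,R)$. Otherwise~\eqref{eq:induction} follows
from Lemma~\ref{lem:split} and the induction hypothesis. Taking $R=\varnothing$, we
obtain the asserted inequality with $C=12/\delta$. For the octahedral sphere it is
trivial.

To construct the examples, take two irreducible flag $3$-spheres with vertices $t$
and $t'$ of degree six. Delete these vertices and identify their links. The result
is a flag $3$-sphere, and $f_0-8$ and $\gamma_2$ add as in Lemma~\ref{lem:split}. We
check that it is irreducible. A square through $t$ has the form $t-a-u-b-t$, where
$a,b$ are opposite in the octahedron and $u\notin N[t]$. In the second sphere, a
square containing $t'a$ provides a common neighbor $u'\notin N[t']$ of $a$ and $b$.
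So the edges $au$ and $ub$ lie in the square $u'-a-u-b-u'$. The same argument applies
to squares through $t'$, and all other squares survive.

The sphere $T_{12}$ has three pairwise nonadjacent vertices of degree six. We can
therefore glue $k$ copies of it in a chain. This gives an irreducible flag $3$-sphere
with $\gamma_2=k$ and $f_0=8+4k$.
\end{proof}

\section{Contractions and Davis manifolds}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
By~\eqref{eq:contraction}, each of (i) and (ii) implies $\gamma_2=1$. Conversely, let
$\gamma_2(K)=1$, and contract contractible edges until none is left.
By~\eqref{eq:contraction}, the final sphere has $\gamma_2=1$ or $\gamma_2=0$. In the
first case it is $T_{12}$, by Theorem~\ref{thm:uniqueness}. In the second case it is
the octahedral sphere, by Proposition~\ref{prop:marks}. The degrees of the contracted
edges are then determined by~\eqref{eq:contraction}.
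\end{proof}

Recall that $M(K)$ is the union of the faces of the cube $[-1,1]^{V(K)}$ whose free
coordinates form a simplex of $K$. With $m=f_0(K)$, it satisfies
$\chi(M(K))=2^{m-4}\gamma_2(K)$; see~\cite[Section~3]{Mil}.

\begin{proof}[Proof of Corollary~\ref{cor:davis}]
(i) A contraction is a simplicial map of degree $\pm1$. By
Corollary~\ref{cor:classification}, it suffices to map a sphere with a contractible
edge $ab$ of degree five to $T_{10}$. That such a sphere dominates $T_{10}$ goes back
to Milizia~\cite[Section~6]{Mil}; we give a map. Label the first factor of $C_5*C_5$
cyclically by $0,\ldots,4$. Send $\lk(ab)$ isomorphically to the second factor, put
\[
a\mapsto0,\qquad b\mapsto1,\qquad N(b)\setminus N[a]\mapsto2,\qquad
N(a)\setminus N[b]\mapsto4,
\]
and send all other vertices to $3$. Since $ab$ lies in no square, no edge joins the
preimages of $2$ and $4$. So the map is simplicial. A tetrahedron containing the edge
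$01$ has exactly one preimage, and hence the degree is $\pm1$.

(ii) If $\gamma_2(K)=0$, then $K$ is octahedral, $M(K)$ is a torus, and both sides
vanish. Otherwise Theorem~\ref{thm:linear} gives
\[
f_3(K)=\gamma_2(K)+4f_0(K)-16\le(4C+17)\gamma_2(K).
\]
The manifold $M(K)$ has $2^{m-4}f_3(K)$ cubes of dimension four, and the standard
triangulation of the ambient cube divides each into $24$ simplices. Therefore
\[
\|M(K)\|\le24\cdot2^{m-4}f_3(K)\le24(4C+17)\,\chi(M(K)).\qedhere
\]
\end{proof}

\end{document}
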